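# Order-Optimal Per-Flow Delay at Full Throughput in Multihop Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multihop networks with fixed routes and Poisson traffic under primary interference. A flow with $H$ hops has delay at least $H$, so a delay of $O(H)$ is order-optimal. The policies known to guarantee this for every flow, uniformly over all networks, give up a constant fraction of the capacity region. We show that this loss is unnecessary. For every $\epsilon>0$ we give a distributed policy under which, on any graph and at any load up to $1-\epsilon$, every flow with $H$ hops has expected delay at most $(1/\epsilon)^{O(1)}H$. The bound does not depend on the network size, the node degrees, the flow rates or the lengths of other routes. Nodes use only approximate values of their own loads. If they must measure these loads, the same bound holds in the long run.

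## I. Introduction

A scheduling policy for a multihop wireless network should meet three requirements:

- a) it supports every load below capacity;
- b) it gives each flow a delay proportional to the length of its own route;
- c) it runs on messages between neighbours.

For general interference constraints, computational hardness stands in the way, even with one hop [1]. We consider primary interference, where the links active in a slot must form a matching. We do not restrict the graph or its degrees.

Existing policies fall into two groups. Back-pressure [2] meets a), but its delay can be quadratic in the route length [3]. The policies of Jagabathula and Shah [4] and of Huang, Lin and Wang [5] meet b), but lose a constant factor in throughput. As far as we know, it has remained open whether a) and b) can hold together with constants independent of the network, even for a centralized policy.

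An example shows the difficulty. Let each node have $\Delta$ lightly loaded links. A fixed schedule visits a link about once in $\Delta$ slots, so the delay grows with $\Delta$. A policy can instead collect packets into frames and schedule each frame by edge colouring. A frame of constant length overflows with constant probability, however, so a packet on a long route meets many overflows.

We propose the *Nested Retry* (NR) policy, which meets all three requirements. At load $1-\epsilon$, a flow with $H$ hops has expected delay at most
$$(1/\epsilon)^{O(1)}\,H .$$

The main step is to show that overflows can be repaired on a hierarchy of time scales. The cost in speed and capacity is summable over the scales. The proof carries one exponential-moment bound from each scale to the next. This bound controls both the probability of a failure and the size of bursts of failures.

Section II discusses earlier work and Section III gives the model. Section IV outlines the results. Section V defines the policy and its implementation, Section VI states the guarantees, and Section VII concludes. All proofs are in the appendices.

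## II. Related Work

*Throughput-Optimal Policies:* Besides back-pressure, the Proportional Scheduler is maximally stable for fixed routes [6]. For one-hop traffic, Shah, Walton and Zhong [7] bound queues in terms of the number of constraints that describe the capacity region. For matchings in a general graph this number can be exponential. For the $n\times n$ switch, batching gives delay $O(\epsilon^{-2}\log n)$ [8]; see [9] for recent work on that one-hop model.

*Policies with Per-Flow Delay Bounds:* The closest results are [4] and [5]. The first gives $O(H)$ delay under primary interference with a constant-factor loss of throughput. The second is distributed and guarantees a fraction of capacity close to $1/K$, where $K$ is the interference degree; here $K=2$. Pei et al. [10] treat general interference, with approximation factors in both throughput and delay. For wired networks with regulated sessions of rate $r$, Andrews et al. [11] obtain delay $O(1/r+H)$.

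*Techniques We Use:* Random delays on nested scales come from Leighton, Maggs and Rao [12]. Recursive online versions, which give failed packets further chances, are due to Rabani and Tardos [13] and Ostrovsky and Rabani [14]. Those works concern wired networks and allow constant-factor losses.

Kahn [15] proved that multigraphs can be edge-coloured with asymptotically the fractional number of colours. We need a local version and include a proof. It moves missing colours along uncoloured edges, as Sanders and Steurer [16] do, and it cuts alternating paths at random, an idea used by Su and Vu [17]. Our use of Hölder's inequality follows Janson [18].

## III. Network Model

The network is a finite simple graph $G$, initially empty of packets. In each slot the policy selects a matching, and each selected link carries one packet. Flow $f$ follows a simple path of $H_f$ links. The flows arrive as independent Poisson processes with rates $\lambda_f$ per slot.

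A *resource* is a node or a link. A hop over the link $e=uv$ *uses* the three resources $e$, $u$ and $v$. A packet therefore uses any resource at most twice. Let $\lambda(x)$ be the rate at which arrivals bring uses of resource $x$.

The capacity region $\Gamma$ is the convex hull of the indicator vectors of matchings. No policy is stable if the link loads lie outside $\Gamma$. We assume
$$(\lambda(e))_e\in(1-\epsilon)\Gamma,\qquad 0<\epsilon\le 1/2. \tag{1}$$
In particular, $\lambda(x)\le1-\epsilon$ for every resource. After decreasing $\epsilon$ by a factor of at most two, we may assume that $1/\epsilon$ is an integer.

Nodes know $\epsilon$, share a clock and have distinct identifiers. A policy is *distributed* if each node acts on its own arrivals, its own random bits, and one control message per slot from each neighbour. Control messages travel on a separate reliable channel. Their size is not restricted, but they carry no data packets.

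We write $D_f(u)$ for the delay of a packet of flow $f$ that arrives at time $u$. As usual for Poisson traffic, its law is that of one extra packet inserted at time $u$.

## IV. Overview of Main Results

### A. The Obstacle to Batching

Suppose each packet tries to make one hop per frame. To make failures rare along a route of $H$ hops, the frames must have length of order $\log H$, which gives delay $H\log H$. Shorter frames require retries. Retried packets are no longer Poisson, and a burst that causes one overflow may travel on and cause others.

### B. The NR Policy and Its Performance

NR groups frames into rounds of levels $0,1,2,\dots$. A round receives a timetable in which no resource is overbooked at its own time resolution. It shifts each packet's timetable by a random amount and passes the pieces to the level below. A packet that fails there is tried again with a new shift. The shifts are long enough to disperse bursts, and much shorter than the round.

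Each flow enters at the level that matches its route length. Its packets then complete the whole route with high probability. The few exceptions use a slow lane, which takes one slot per frame.

Proposition 1 shows that rounds become rapidly more reliable as the level grows. Proposition 2 deduces the delay bound. Proposition 3 removes the need to know the loads.

## V. The Policy and Its Distributed Implementation

### A. Parameters

Set
$$m=4/\epsilon,\qquad \eta=\frac1{10m^3},\qquad t=\eta^{-4},\qquad \beta=\frac{\eta}{600}.$$
Let $\rho=(1/\epsilon)^{O(1)}$ be the running time in Lemma 2 (Appendix D). Let $T=(t\rho)^{C_0}$, where $C_0$ is a large absolute integer. Thus $T=(1/\epsilon)^{O(1)}$. Put
$$\sigma=\rho+\lceil10\log_2T\rceil,\qquad L_0=T^{\sigma},\qquad L_{k+1}=L_k^{14},\qquad \eta_k=2^{-k}\eta .$$
Let $N_0=W_0=1$. For $k\ge1$, let $N_k=L_k$ and $W_k=L_{k-1}$. For large $C_0$ and all $k\ge0$,
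$$\eta_kL_k\ge48T,\qquad \eta_kTW_k\ge32,\qquad 2e^{-T^{1/3}}\le L_0^{-100}, \tag{2}$$
$$\max\big\{e^{-\eta_k^2TW_k/2500},\ e^{1-L_k}\big\}\le L_k^{-1500}. \tag{3}$$

The *class* of flow $f$ is the least $k\ge0$ with $H_f\le N_{k+1}$. A flow of class $k$ has $N_k\le H_f\le L_k^{14}$. Let $\lambda_k(x)$ be the part of $\lambda(x)$ due to class $k$, and define
$$\mu_k(x)=(1+\eta)\lambda_k(x),\qquad q_k(x)=\eta_k+\sum_{j\ge k}\mu_j(x).$$
Note that $q_k(x)\le\lambda(x)+2\eta\le1$.

The policy uses thresholds that satisfy
$$\begin{aligned}
\theta^{\rm nat}_k(x)-\mu_k(x)&\in[\eta_k/8,\ \eta_k/4],\\
\theta^{\rm inh}_k(x)-q_{k+1}(x)&\in[\eta_k/8,\ \eta_k/4],\\
\theta^{\rm sub}(x)-q_0(x)&\in[\eta,\ 2\eta].
\end{aligned} \tag{4}$$
Any such values will do, and they may change over time as functions of past arrivals. A node needs them only for itself and its links.

### B. Rounds and Requests

A level-$0$ round is a *frame* of $F$ slots, where $T\le F\le(1+\eta/4)T$. Put $r_k=L_k^6$ and $S_k=L_k^7$. A level-$(k+1)$ round consists of
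$$M_k=\big(N_{k+1}+(2r_k+2)S_k\big)/N_k$$
consecutive level-$k$ rounds. Since $M_kN_k\le(1+3/L_k)N_{k+1}$, the length $R_k$ of a level-$k$ round, in slots, satisfies
$$TN_k\le R_k\le(1+\eta)TN_k. \tag{5}$$

For bookkeeping, each level-$k$ round has $N_k$ *steps*, divided into consecutive blocks of $W_k$ steps. A level-$k$ *cell* is a resource together with one block.

A level-$k$ *request* assigns consecutive hops of one packet to strictly increasing level-$k$ steps. It may span many rounds. There are two kinds.

- *Native requests.* A class-$k$ packet that arrives during level-$k$ round $i$ picks a uniform step of round $i+2$. It requests its whole route from that step on, at one hop per step.
- *Inherited requests.* These are issued by level $k+1$, as described in Section V-C.

A cell of resource $x$ is *closed to native requests* if they place more than $\theta_k^{\rm nat}(x)TW_k$ uses in it. It is *closed to inherited requests* if they place more than $\theta_k^{\rm inh}(x)TW_k$ uses in it. Every issued request counts in full, whatever later happens to it. A request is *cut* just before its first hop that uses a cell closed to it.

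The *plan* of a packet in a round is the part of its request, after cutting, that falls in that round. The packet *fails* in the round if it does not complete its plan. Its request is then *abandoned* and yields no further plans.

By (4), the following always holds:
$$\text{the plans place at most }q_k(x)TW_k\text{ uses in each level-}k\text{ cell of }x. \tag{6}$$

### C. Executing a Round of Level $k+1$

Number the round's own steps from $1$, and do the same for the level-$k$ steps inside it. Each packet with a nonempty plan makes at most $r_k+1$ *attempts*, indexed by $i=0,\dots,r_k$.

Attempt $i$ draws a fresh $\xi$, uniform on $\{1,\dots,S_k\}$, and issues an inherited level-$k$ request. Each remaining hop, planned for step $s$, is requested at level-$k$ step
$$s+(2i+1)S_k+\xi .$$
Attempt $0$ is issued at the start of the round. If attempt $i<r_k$ fails in a level-$k$ round, attempt $i+1$ is issued at the end of that round.

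### D. Executing a Frame

Each plan in a frame is one hop. The plans form a multigraph, of maximum degree at most $T$ by (6). The first $\sigma$ slots are used only to compute the schedule below.

1. Each packet picks one of $n=T/t$ subframes uniformly. Within a subframe, a packet is set aside if one of its resources $x$ has more than $\theta^{\rm sub}(x)t$ uses. Lemma 2 is applied to the other packets, and its $t$ colours become the $t$ slots of the subframe. Packets that are set aside or discarded are *leftovers*.
2. Let $\Delta_j=4\beta T2^{-j}$. Run phases $j=0,1,\dots$ while $\Delta_j>\sqrt T$. In phase $j$, a node with more than $\Delta_j$ leftovers gives them all up. Every remaining leftover draws one of $\lceil16\Delta_j\rceil$ new slots. It keeps the slot if no adjacent leftover drew the same one.
3. A node with more than $\sqrt T$ leftovers gives them all up. Every remaining leftover bids for each of $\lceil\beta T\rceil$ new slots independently, with probability $1/(4\sqrt T)$. It takes the first slot for which it bid and no adjacent leftover did.
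4. One last slot is reserved for the slow lane.

This uses $F\le(1+130\beta)T\le(1+\eta/4)T$ slots.

### E. The Slow Lane

The slow lane has tiers $\ell=0,1,\dots$. Tier $\ell$ owns the last slot of every frame whose index is $2^\ell$ modulo $2^{\ell+1}$. It divides time into *periods* of $\tau_\ell=L_\ell^{32}$ frames.

A class-$k$ packet enters tier $k$ when it stops because its native request was cut or abandoned. *Batch* $i$ of tier $\ell$ consists of the packets that enter this tier and that arrived in the network during period $i$. The batch is served during period $i+2$.

A node that lies on the remaining routes of more than $L_\ell^{17}$ packets of the batch refuses all their hops through it. In each owned slot, the packets whose next hop is not refused draw independent uniform priorities. A packet moves if it beats all such packets whose next hop shares a node with its own. Packets still undelivered at the end of the period enter tier $\ell+1$.

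### F. Implementation

Requests are announced along the route at one hop per slot, which is faster than any packet moves. Each request is issued at least one full level-$k$ round before the round of its first hop. Thus, when a round begins, each node already knows which cells of that round are closed at itself and its neighbours. It enforces a cut by stopping the packet and the packet's lower-level announcements.

The frame schedule takes at most $\sigma$ message exchanges, all along links that carry a plan.

A packet enters tier $\ell$, if it does so at all, within $L_\ell^{15}$ frames of its arrival (Appendix B). Batch $i$ can therefore be announced before period $i+2$ begins. Hence NR is distributed.

## VI. Performance Analysis

### A. Reliability of Rounds

**Proposition 1.** *Assume (1) and (4). Fix a level-$k$ round, and condition on its plans and on everything that precedes its execution. For all weights $\alpha_p\in[0,L_k^{-5}]$ on its packets,*
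$$\mathbb E\exp\Big(\sum_p\alpha_p\mathbf 1\{p\text{ fails}\}\Big)\le\exp\Big(L_k^{-100}\sum_p\alpha_p\Big). \tag{7}$$

The proof is in Appendix A. Letting a single weight tend to zero shows that each packet fails with probability at most $L_k^{-100}$.

### B. Delay at Full Throughput

**Proposition 2.** *Assume (1) and (4). Under NR, for every flow $f$ and every time $u$,*
$$\mathbb E\,D_f(u)\le7TH_f,\qquad \mathbb P\big(D_f(u)>6TH_f\big)\le L_0^{-1}H_f^{-6}.$$
*Here $T=(1/\epsilon)^{O(1)}$ depends only on $\epsilon$.*

The proof is in Appendix B.

Suppose now that the loads are unknown. Each node estimates $\lambda_k(x)$ by counting the uses of $x$ in the native class-$k$ requests announced so far, and dividing by the elapsed time. It sets each threshold to the midpoint of its interval in (4), computed from these estimates.

**Proposition 3.** *Assume (1). Under NR with measured loads, every flow $f$ satisfies*
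$$\limsup_{u\to\infty}\mathbb E\,D_f(u)\le7TH_f .$$

The proof is in Appendix C.

### C. Discussion

The dependence on $H_f$ is optimal, since a packet makes at most one hop per slot. The exponent of $1/\epsilon$ is large, and we do not obtain $O(H_f/\epsilon)$. We have not optimized the size of the control messages or the local computation. The speed of convergence in Proposition 3 may depend on the network.

## VII. Conclusion

Under primary interference, per-flow delay linear in the route length costs no throughput. This holds on every graph and is achieved by a distributed policy. The correct dependence on the distance to capacity remains to be determined.

## Appendix A. Proof of Proposition 1

We use induction on $k$.

### A. A Single Frame

Fix a node $v$. In subframe $i$, let $X_i$ count the packets at $v$. Among these, let $X_i'$ count those set aside and $X_i''$ those discarded by Lemma 2.

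*Packets set aside.* Condition on a given packet choosing subframe $i$. For each of its three resources $x$, the number of other uses in that subframe is binomial with mean at most $q_0(x)t\le t$. By (4) and Bernstein's inequality, the packet is set aside with probability at most $3e^{-\eta^2t/4}$. Under the same conditioning, $\mathbb E e^{2X_i/t}\le e^4$.

Node $v$ has at most $T=nt$ packets, and each chooses subframe $i$ with probability $1/n$. Summing over them and using Cauchy–Schwarz gives
$$\mathbb E e^{X_i'/t}\le1+\mathbb E\big[(X_i'/t)\,e^{X_i/t}\big]\le1+e^2\sqrt3\,e^{-\eta^2t/8}\le1+\beta .$$

When balls choose bins independently, the occupancy indicators are negatively associated [19]. This means that a product of nonnegative increasing functions of disjoint sets of indicators has expectation at most the product of the expectations. Each $X_i'$ is increasing in the contents of subframe $i$. Hence
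$$\mathbb P\Big(\sum_iX_i'>2\beta T\Big)\le e^{-2\beta n}(1+\beta)^n\le e^{-\beta n}.$$

*Packets discarded.* Lemma 2 applies because $\theta^{\rm sub}(x)\le\lambda(x)+4\eta$. Given the choices of subframes, the $X_i''$ are independent, lie in $[0,t]$, and have means at most $\beta t$. Hoeffding's inequality [20] gives
$$\mathbb P\Big(\sum_iX_i''>2\beta T\Big)\le e^{-2\beta^2n}.$$
So $v$ has more than $\Delta_0$ leftovers with probability at most $e^{-\beta n}+e^{-2\beta^2n}$.

*Leftovers.* When slots are drawn in phase $j$, all leftover degrees are at most $\Delta_j$. Reveal the draws of the packets not at $v$ first, and then those at $v$ one at a time. Each packet at $v$ collides with an earlier draw with conditional probability at most $1/8$. Each such collision accounts for at most two unscheduled packets at $v$. Thus more than $\Delta_{j+1}$ leftovers remain at $v$ with probability at most $e^{-\Delta_j/32}\le e^{-\sqrt T/32}$.

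In step 3, a packet wins each slot with probability at least $1/(8\sqrt T)$, independently over slots. It wins none with probability at most $e^{-\beta\sqrt T/8}$.

Add these bounds over both endpoints and at most $\log_2T$ phases. For large $C_0$, each packet fails with probability at most $e^{-T^{1/3}}$.

The failure of a packet depends only on random bits held within distance $\sigma$ of it in the multigraph of plans. At most $4T^{2\sigma+1}<L_0^5$ packets lie within distance $2\sigma$ of a given packet. Greedy colouring therefore divides the failure events into at most $L_0^5$ groups, each consisting of independent events. Lemma 1 and (2) give (7) for $k=0$.

### B. From Level $k$ to Level $k+1$

Fix a level-$(k+1)$ round. Write $L=L_k$, $N=N_{k+1}=L^{14}$, $w=W_k$, $r=r_k$ and $S=S_k$. Recall that $W_{k+1}=L$.

Let $z=(x,J)$ be a level-$k$ cell in this round. Its *population* $\mathcal P_z$ is the set of packets whose plan uses $x$ at a step $s$ such that $s+d\in J$ for some $1\le d\le(2r+2)S$. Only these packets can place inherited uses in $z$. By (6),
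$$|\mathcal P_z|\le3rST\le N .$$

A plan has at most $3N$ uses, so a packet belongs to at most $3N^2$ populations. Each population therefore meets at most $3N^3$ others. Divide the cells into at most $4N^3$ groups, so that the populations within a group are disjoint.

Define two events for each cell:

- $A_z$: the members of $\mathcal P_z$ have more than $r$ failed attempts in total.
- $B_z$: $A_z$ does not occur, and the number $Y_z$ of inherited uses in $z$ exceeds $(q_{k+1}(x)+\eta_k/8)Tw$.

A packet fails in the round only if all its $r+1$ attempts fail or its last attempt is cut. Hence
$$\mathbf 1\{p\text{ fails}\}\le\sum_{z:\,p\in\mathcal P_z}\big(\mathbf 1_{A_z}+\mathbf 1_{B_z}\big). \tag{8}$$

Let $O$ be any set of cells from one group.

*The events $A_z$.* Let $X$ count the failed attempts of the packets in $\bigcup_{z\in O}\mathcal P_z$. Apply (7) successively to the $M_k\le2N$ level-$k$ rounds, with weight $L^{-5}$ on these packets and weight $0$ on all others. This gives
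$$\mathbb E e^{X/L^5}\le\exp\big(2N\cdot N|O|\cdot L^{-105}\big)\le e^{|O|}.$$
If $A_z$ occurs for every $z\in O$, then $X\ge r|O|=L^6|O|$, because the populations are disjoint. By Markov's inequality and (3),
$$\mathbb P\Big(\bigcap_{z\in O}A_z\Big)\le e^{(1-L)|O|}\le L^{-1500|O|}. \tag{9}$$

*The events $B_z$.* Reveal the shifts $\xi$ one at a time, as the attempts are issued. For each attempt, take its expected number of uses in $z$ just before its shift is revealed. Let $\Lambda_z$ be the sum of these expectations.

By (6), any $S$ consecutive level-$(k+1)$ steps contain at most $q_{k+1}(x)T(S+L)$ planned uses of $x$. So the attempts numbered $0$ contribute at most $q_{k+1}(x)Tw(1+L/S)$ to $\Lambda_z$. Each later attempt contributes at most $2w/S$. Outside $A_z$, the members of $\mathcal P_z$ make at most $r$ later attempts. Thus, outside $A_z$,
$$\Lambda_z\le\big(q_{k+1}(x)+3/L\big)Tw\le\big(q_{k+1}(x)+\eta_k/16\big)Tw\le Tw .$$

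Since the populations are disjoint, one attempt adds an amount $y\in[0,2]$ to $\sum_{z\in O}Y_z$. With $\gamma=\eta_k/100$,
$$e^{\gamma y}\le1+(\gamma+2\gamma^2)y . \tag{10}$$
Applying (10) to the attempts in order gives
$$\mathbb E\exp\Big(\sum_{z\in O}\big[\gamma Y_z-(\gamma+2\gamma^2)\Lambda_z\big]\Big)\le1 .$$
On $B_z$, the term in brackets is at least
$$(\gamma\eta_k/16-2\gamma^2)Tw\ge\eta_k^2Tw/2500. \tag{11}$$
By Markov's inequality and (3),
$$\mathbb P\Big(\bigcap_{z\in O}B_z\Big)\le L^{-1500|O|}. \tag{12}$$

*Final step.* Let $\alpha_p\in[0,N^{-5}]$. Give both $A_z$ and $B_z$ the weight $\sum_{p\in\mathcal P_z}\alpha_p$. Each weight is at most $N^{-4}\le1/(8N^3)$, and the total weight is at most $6N^2\sum_p\alpha_p$.

By (9) and (12), Lemma 1 applies with $D=8N^3$ and $\delta=L^{-1500}$. Together with (8), it bounds the left side of (7) at level $k+1$ by
$$\exp\Big(12N^2L^{-1500}\sum_p\alpha_p\Big)\le\exp\Big(N^{-100}\sum_p\alpha_p\Big).$$
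Since $N=L_{k+1}$, the induction is complete. ∎

## Appendix B. Proof of Proposition 2

Consider a class-$k$ packet with $H$ hops. By (5) and $N_k\le H$, the last round of its native request ends within
$$(H/N_k+4)R_k\le6TH \tag{13}$$
slots of its arrival. A packet that enters tier $\ell$ leaves that tier within $3\tau_\ell$ frames of its arrival.

Put $s_\ell=L_\ell^{15}$. By these two bounds, whether a packet enters tier $\ell$ is decided within $s_\ell$ frames of its arrival.

**Claim.** *Insert a packet of class at most $\ell$ in frame $u$. For any arrivals and random choices before frame $u-s_\ell$, the conditional probability that it enters tier $\ell$ is at most $L_\ell^{-85}$.*

### A. Entering from a Native Request

First let the packet have class exactly $\ell$. Fix a cell of a resource $x$ used by its request. Let $Y$ count the native uses that other packets place in this cell. By (13), those packets all arrive after frame $u-s_\ell$, so the conditioning does not affect $Y$.

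The numbers of packets of flow $f$ that start at the various steps are independent Poisson variables. By (5), their means are at most $(1+\eta)\lambda_fT$. So $Y$ is compound Poisson, with jumps at most $2$ and mean at most $\mu_\ell(x)TW_\ell$.

By (2) and (4), the cell is closed to native requests only if
$$Y>\big(\mu_\ell(x)+\eta_\ell/16\big)TW_\ell .$$
By (10), (11) and (3), this has probability at most $L_\ell^{-1500}$.

The request meets at most $3H$ cells and at most $H$ rounds, and $H\le L_\ell^{14}$. By Proposition 1, the packet enters tier $\ell$ with probability at most
$$3HL_\ell^{-1500}+HL_\ell^{-100}\le L_\ell^{-85}.$$
In particular, the claim holds for $\ell=0$.

### B. Entering from the Previous Tier

Assume the claim for $\ell$, and insert a packet of class at most $\ell$ in frame $u$. We bound the probability that it enters tier $\ell+1$. Write $L=L_\ell$ and $s=s_\ell$.

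Divide the tier-$\ell$ period that contains $u$ into $L^{17}$ intervals of $s$ frames. Fix a node $v$ on the packet's route. Call an interval *marked* if some packet arriving in it has a route through $v$ and enters tier $\ell$.

Set aside the interval that contains $u$ and its two neighbours. Let $i$ be any other interval, and condition on the history up to the end of interval $i-2$. Packets with routes through $v$ arrive at rate at most $1$ per slot. For Poisson arrivals, the expected number of packets with a given property is the integral, against the arrival intensity, of the probability that an inserted packet has that property. So the claim for $\ell$ shows that $i$ is marked with conditional probability at most
$$Fs\,L^{-85}\le L^{-69}.$$
The packet inserted in frame $u$ does not affect this bound. Either it belongs to the conditioned history, or it arrives after the mark has been decided.

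The mark of interval $i$ is decided by the end of interval $i+1$. The conditional bounds therefore multiply within each residue class of $i$ modulo $3$. A residue class has $30$ or more marks with probability at most
$$(L^{17}L^{-69})^{30}=L^{-1560}.$$
Also, each interval has more than $2Fs$ Poisson arrivals through $v$ with probability at most $e^{-s/3}$.

If none of these events occurs, at most $90$ intervals are marked. Even $100$ marked intervals would put at most $200Fs+1\le L^{17}$ packets of the batch on $v$. So $v$ does not refuse. A union bound over the at most $2L^{14}$ nodes of the route shows that some node refuses with probability at most $L^{-1500}$.

If no node on the route refuses, the packet moves in each owned slot with conditional probability at least $1/(2L^{17})$. The period has at least $\lfloor\tau_\ell/2^{\ell+1}\rfloor\ge8L^{31}$ owned slots, and the packet needs at most $L^{14}$ moves. By the Chernoff bound, it stays undelivered with probability at most $e^{-L^{14}}$.

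The packet thus enters tier $\ell+1$ with probability at most
$$L^{-1500}+e^{-L^{14}}\le L^{-1190}=L_{\ell+1}^{-85}.$$
Every conditioning time used above is later than frame $u-s_{\ell+1}$. This proves the claim.

### C. Final Step

By the claim, a class-$k$ packet almost surely visits only finitely many tiers. With (13),
$$\mathbb E\,D_f(u)\le6TH_f+\sum_{\ell\ge k}3\tau_\ell F\,L_\ell^{-85}\le6TH_f+1\le7TH_f. \tag{14}$$
The delay exceeds $6TH_f$ only if the packet enters tier $k$. This has probability at most $L_k^{-85}\le L_0^{-1}H_f^{-6}$. ∎

## Appendix C. Proof of Proposition 3

Let $\Theta$ be the last frame in which some threshold violates (4). The estimates are exact for classes with no traffic. The remaining estimates are finitely many averages of Poisson counts, reported with bounded delay. So $\Theta$ has an exponential tail. An inserted packet changes each count by at most $2$, so the tail bound is uniform in the time of insertion.

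Consider the proof of the claim in Appendix B, for a class-$k$ packet inserted in frame $u$. For tier $\ell$, it uses (4) only from frame $u-s_\ell$ on.

For $\ell>k$, it also suffices that (4) holds from frame $\max\{u-s_\ell,\ s_{\ell-1}\}$ on. Indeed, we can then count the first two intervals of length $s_{\ell-1}$ after time $0$ as marked. The number of marks stays below $100$.

Put $u_k=u-s_k$, and put $u_\ell=\max\{u-s_\ell,\ s_{\ell-1}\}$ for $\ell>k$. Compare NR with the policy that forces its thresholds into the intervals (4) from frame $u_\ell$ on. The two policies agree on the event $\{\Theta<u_\ell\}$. Hence
$$\mathbb P(\text{the packet enters tier }\ell)\le L_\ell^{-85}+\mathbb P(\Theta\ge u_\ell).$$

This adds $\sum_{\ell\ge k}3\tau_\ell F\,\mathbb P(\Theta\ge u_\ell)$ to the bound (14). Each term tends to $0$ as $u\to\infty$. For $\ell>k$, the terms are dominated by $3\tau_\ell F\,\mathbb P(\Theta\ge s_{\ell-1})$. This sequence is summable, since $\tau_\ell$ is a fixed power of $s_{\ell-1}$. Dominated convergence completes the proof. ∎

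## Appendix D. Lemmas

**Lemma 1.** *Let finitely many events $E_i$ be divided into at most $D$ groups. Suppose that $\mathbb P(\bigcap_{i\in O}E_i)\le\delta^{|O|}$ for every subset $O$ of one group. Then, for all $b_i\in[0,1/D]$,*
$$\mathbb E\exp\Big(\sum_ib_i\mathbf 1_{E_i}\Big)\le\exp\Big(2\delta\sum_ib_i\Big).$$

*Proof.* For one group, expanding the product gives
$$\mathbb E\prod_i\big(1+(e^{Db_i}-1)\mathbf 1_{E_i}\big)\le\prod_i(1+2Db_i\delta)\le\exp\Big(2D\delta\sum_ib_i\Big).$$
Apply Hölder's inequality across the groups, with every exponent equal to $D$. ∎

**Lemma 2.** *Assume (1). Consider a multigraph on the links of $G$ in which each resource $x$ is used at most $(\lambda(x)+4\eta)t$ times. There is a randomized algorithm that discards some edges and properly colours the rest with $t$ colours. Each edge is discarded with probability at most $\beta$. The algorithm uses $\rho=(1/\epsilon)^{O(1)}$ message exchanges along the multigraph and does not need to know $\lambda$.*

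*Proof.* Use $t'=(1-1/m)t$ *main* colours, and keep $t/m$ colours in reserve. All degrees are at most $(1-2/m)t$. In any proper partial colouring, each node therefore misses at least $t/m$ main colours. So among any $m$ nodes, two miss a common main colour.

Let $U$ be the multigraph of edges that are neither coloured nor discarded. Initially it contains every edge. We alternate two procedures.

*Procedure A: make every component of $U$ have fewer than $m$ nodes.* This procedure only removes edges from $U$. It uses parameters $\kappa,\kappa',Z$, chosen at the end, and $\pi=1/(24mt^2)$.

It has stages $h=1,\dots,m$. At the start of stage $h$, every $U$-ball of radius $h-1$ has fewer than $m$ nodes. So every $U$-ball of radius $h$ has at most $K=m(t+1)$ nodes. Call a node *crowded* if its ball of radius $h$ has at least $m$ nodes.

A stage repeats the following *trial*. Each node wakes with probability $K^{-2}$. A crowded node becomes a *leader* if it wakes and no other node within $U$-distance $2h$ does. This has probability at least $1/(4K^2)$, and the balls of different leaders are disjoint.

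Each leader chooses a $U$-path $x_0,\dots,x_j$ in its ball, with $1\le j\le2m$, whose two ends miss a common main colour $c$. The trial then makes $2m$ sweeps. A sweep has one *tick* for each ordered pair of distinct main colours. At the start of every tick, each coloured edge is discarded independently with probability $\kappa$.

At the start of a sweep, a leader checks whether $x_{j-1}$ and $x_j$ miss a common main colour. If so, it colours a $U$-edge between them and stops. This always happens when $j=1$. Otherwise it picks a main colour $d$ missing at $x_{j-1}$. At tick $(c,d)$ it follows the maximal path $P$ from $x_j$ with colours $d,c,d,\dots$, and acts as follows.

- If $P$ has more than $Z$ edges, the leader stops.
- Otherwise, if $P$ ends at $x_{j-1}$, the leader exchanges $c$ and $d$ on $P$ and lowers $j$ by one. Now $c$ is missing at the new $x_j$. It is still missing at $x_0$, which is neither an end nor an interior node of $P$.
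- In the remaining case, the leader tosses a coin with success probability $\pi$. On success it exchanges $c$ and $d$ on $P$, and then colours a $U$-edge $x_{j-1}x_j$ with $d$. It stops whatever the outcome.

In each tick, all exchanges are made before any new edge is coloured, and each selected path is exchanged once. A leader is *disturbed*, and stops at once, if another leader exchanges a path that ends at its $x_0$, $x_{j-1}$ or $x_j$. The paths of one tick are components of the same two-coloured subgraph, so the colouring remains proper.

Fix a leader. It uses its own coin at most once, so we may condition on that coin showing success. In any tick, at most three paths of the two current colours end at its three nodes. Another leader can exchange such a path only from the other end, and only after a fresh successful toss. So the leader is disturbed with probability at most $3\pi\cdot2mt^2=1/4$.

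The leader meets a path longer than $Z$ with probability at most $2m(1-\kappa)^Z$. This is at most $1/4$ for $Z=\lceil8m/\kappa\rceil$. Hence the leader colours an edge with probability at least $\pi/2$.

In each trial, a crowded node therefore sees a $U$-edge of its ball coloured with probability at least $\pi/(8K^2)$. Its ball starts with at most $Kt$ edges of $U$ and can only shrink. The expected number of trials during which it is crowded is thus at most $8K^3t/\pi$. After $\lceil8K^3t/(\pi\kappa')\rceil$ trials, it is still crowded with probability at most $\kappa'$.

We end the stage by discarding all $U$-edges at nodes that are still crowded. Every ball of radius $h$ then has fewer than $m$ nodes. After stage $m$, so does every component.

*Procedure B: reduce the multiplicities in $U$.* Let $g=\eta^{-3}$. Let $C$ be the node set of a component of $U$, with $2\le|C|<m$. Choose a uniform set $Q$ of $g$ main colours.

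A link has at most one edge of each colour. Hoeffding's inequality also holds for sampling without replacement [20]. So the number of $Q$-coloured edges on a link exceeds its mean by more than $\eta g$ with probability at most $e^{-2\eta^2g}<2/m^2$. Hence some choice of $Q$ avoids this on every link inside $C$.

Take the $Q$-coloured edges inside $C$, together with one $U$-edge from each link inside $C$ that has one. Since $t/t'\le8/7$, the number of chosen edges on a link $e$ is at most
$$y_e+6\eta g,\qquad\text{where } y_e=gt\lambda(e)/t'.$$

By (1), the vector $y$ on the links inside $C$ is a nonnegative combination of matchings, with total weight at most
$$g\,\frac{1-4/m}{1-1/m}\le(1-3/m)g .$$
By Carathéodory's theorem, $m^2$ matchings suffice. Round their weights up to integers, and give each matching that many colours. Give every chosen edge that remains a colour of its own. This properly colours the chosen edges with at most
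$$(1-3/m)g+m^2+3\eta m^2g\le g$$
colours.

The component finds such a set $Q$ and such a colouring by exhaustive search. It moves all $Q$-coloured edges with exactly one end in $C$ into $U$, and then recolours the chosen edges from $Q$. All components can do this at once, and the colouring remains proper.

Inside a component, every positive $U$-multiplicity drops by one. A link between two components had $U$-multiplicity $0$, and now has $U$-multiplicity at most $2g$.

*Completion.* The multiplicities of $U$ start at most $t$. After $t-2g$ repetitions of A followed by B, they are at most $2g$. Run A once more. Each component of $U$ now has at most $gm^2\le t/m$ edges, and they receive distinct reserve colours.

Take $\kappa'=\beta/(4m(t+1))$. There are at most $m(t+1)$ stages in all. So an edge is discarded at the end of some stage with probability at most $\beta/2$.

The total number of ticks is now fixed. It is polynomial in $1/\epsilon$ and does not depend on $\kappa$ or $Z$. Take $\kappa$ to be $\beta/2$ divided by this number. Each edge is then discarded with probability at most $\beta$. A tick takes $O(Z+m)$ message exchanges, so $\rho=(1/\epsilon)^{O(1)}$.

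On an input that violates the hypothesis, a node at which some step cannot be carried out discards all its edges. The output is thus always a proper colouring, and NR is well defined even when (4) fails. ∎
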